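# Existence and location of the apparent horizon of Kerr–Vaidya black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the apparent horizon problem on the advanced-time slices of the Kerr–Vaidya metric, without assuming slow rotation or slow evolution. For every $M\ge|a|>0$ there is a critical accretion rate $\mu_c$. If $M'\le\mu_c$, the slice contains a real analytic apparent horizon. If $M'>\mu_c$, it contains no closed weakly outer trapped surface, axisymmetric or not. The critical rate lies between $5/4$ and $7/4$ times $(M^2-a^2)/a^2$, and the coefficient tends to $3/2$ at extremality. For every evaporation rate the horizon is the only marginal surface outside the Kerr radius, and it evolves smoothly. A slowly evaporating black hole keeps its horizon for some time after $M$ falls below $|a|$. The singularity at the poles reported in earlier work comes from a boundary condition that no regular solution satisfies.

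## 1. Introduction

### 1.1 Trapped surfaces in the Kerr–Vaidya space-time

The simplest model of a rotating black hole with variable mass is the Kerr–Vaidya metric. In advanced coordinates it reads

$$
ds^2=-\Big(1-\frac{2Mr}{\rho^2}\Big)dv^2+2\,dv\,dr+\rho^2d\theta^2-\frac{4aMr\sin^2\theta}{\rho^2}\,dv\,d\phi-2a\sin^2\theta\,dr\,d\phi+\frac{\Sigma\sin^2\theta}{\rho^2}\,d\phi^2. \tag{1}
$$

Here $M=M(v)$, the constant $a$ is nonzero, and

$$\rho^2=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2,\qquad \Sigma=(r^2+a^2)^2-a^2\Delta\sin^2\theta .$$

The roots of $\Delta$ are $r_\pm=M\pm\sqrt{M^2-a^2}$.

A *slice* is a hypersurface $v=\text{constant}$, $r>0$. Let $\vartheta_l$ and $\vartheta_n$ be the outgoing and ingoing null expansions of a closed connected spacelike surface in a slice. The surface is *weakly outer trapped* if $\vartheta_l\le0$, and is a marginally outer trapped surface (MOTS) if $\vartheta_l=0$. The *apparent horizon* of the slice is a MOTS that encloses every weakly outer trapped surface in that slice.

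### 1.2 Earlier work

Senovilla and Torres [5] computed the expansions of the coordinate spheres. They showed that these spheres are not marginal when $M'\neq0$, and remarked on the difficulty of finding any marginally trapped tube.

Dahal [1] and Dahal and Terno [2] derived a linear equation for the displacement of the horizon from $r_+$, valid to first order in $M'$. They solved it numerically with the displacement set to zero at the poles, and Ref. [2] concluded that the horizon is not smooth. Ref. [3] argued that in general these slices carry no apparent horizon and proposed approximate substitutes. The later treatment [4] is also of first order in $M'$. Double null coordinates for the metric were recently computed numerically in Ref. [6].

The existence theory for MOTS [7] concerns spacelike slices. It does not apply here, because the slices are timelike away from the axis and a solution of the horizon equation may become null. We use two standard tools, shooting from the axis [9] and the maximum principle for the null expansion [7, 8]. The new ingredients are an exact horizon equation and estimates that keep its relevant solutions spacelike.

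### 1.3 Results

**Theorem.** Suppose $M\ge|a|$ on a given slice. There is a number $\mu_c$, depending only on $M/|a|$, with the properties below. It vanishes for $M=|a|$, and otherwise

$$
\frac54\,\frac{M^2-a^2}{a^2}<\mu_c<\frac74\,\frac{M^2-a^2}{a^2}. \tag{2}
$$

1. If $M'>\mu_c$, the slice contains no weakly outer trapped surface.
2. If $M'\le\mu_c$, the slice has an apparent horizon $r=r_g(\theta)$. It is real analytic, symmetric about the equator, and has $\vartheta_n<0$. For $M'>0$ it lies between $r_-$ and $r_+$, and $r_g$ decreases from the pole to the equator.
3. If $M'<0$, the horizon is the only MOTS in $r\ge r_+$. It depends analytically on $(M,M')$, its radius increases from the pole to the equator, and
$$
\tfrac12a^2|M'|\le\Delta\big(r_g(\pi/2)\big)\le1.06\,a^2|M'|. \tag{3}
$$
4. Near $M=|a|$ the function $\mu_c$ extends analytically to $M<|a|$, with
$$
\mu_c=\frac32\,\frac{M^2-a^2}{a^2}+\mathcal O\Big(\frac{(M^2-a^2)^2}{a^4}\Big). \tag{4}
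$$
For $(M/|a|,M')$ in a neighbourhood of $(1,0)$, on either side of extremality, an apparent horizon exists if and only if $M'\le\mu_c$.

## 2. Null expansion on the $v=$ constant surface

We measure lengths in units of $|a|$ and reverse $\phi$ if necessary, so that $a=1$. We write

$$
\mu=M',\quad s=\sin\theta,\quad c=\cos\theta,\quad d=M-r,\quad P=r^2+1,\quad A=\tfrac12\partial_r\Sigma=2rP+s^2d .
$$

Note that $A\ge rP>0$. Except on $M$, a prime denotes $d/d\theta$ along a curve.

### 2.1 Spacelike surfaces and barriers

The vector $-\partial_r$ is null, future directed and tangent to the slice, so it is nowhere tangent to a spacelike surface. The projection of a closed connected spacelike surface to the $(\theta,\phi)$ sphere is thus a covering, and hence a diffeomorphism. Every such surface is a graph $r=R(\theta,\phi)$.

The normal $\nabla v$ is spacelike off the axis and past null on it. Exactly one future null normal therefore has $l^v>0$. This is the outgoing normal, and we set $l^v=1$. It is not parallel to $\partial_r$, so $l_r>0$.

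The second derivatives of $R$ enter $\vartheta_l$ as $-l_r\gamma^{ij}\partial_i\partial_jR$, where $\gamma$ is the induced metric. Thus $\vartheta_l$ is a quasilinear elliptic operator. The strong maximum principle, which holds for $C^{1,1}$ functions [10, Theorem 9.6], gives the following rule. If $R_1\le R_2$, $\vartheta_l[R_1]\le0\le\vartheta_l[R_2]$, and the graphs touch, then they coincide.

Call a graph an *outer barrier* if $\vartheta_l\ge0$ and $\vartheta_l\not\equiv0$. An *inner barrier* has the opposite sign. Considering a first point of contact gives the **sweeping principle**:

- A weakly outer trapped surface strictly inside one member of a continuous family of outer barriers is strictly inside all of them.
- A MOTS strictly outside one member of a continuous family of inner barriers is strictly outside all of them.

### 2.2 Area expansion

On $\phi$-independent functions the inverse metric acts as

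$$\rho^{-2}(s^2\partial_v^2+2P\partial_v\partial_r+\Delta\partial_r^2+\partial_\theta^2),$$

and $g_{\phi\phi}=\Sigma s^2/\rho^2$. The surface $v=\tilde v(\theta)$, $r=R(\theta)$ therefore has area

$$
2\pi\int s\sqrt{\Sigma-\Delta\tilde v'^2+2P\tilde v'R'-s^2R'^2}\;d\theta. \tag{5}
$$

For a surface in the slice define

$$p=sR',\qquad W=\sqrt{\Sigma-p^2},\qquad Z=P-W,\qquad \tan\chi=p/W.$$

The surface is spacelike when $W>0$, and

$$
Z(2P-Z)=s^2\Delta+p^2. \tag{6}
$$

The outgoing normal is proportional to $-\lambda\,dv+dr-R'd\theta$ with $\lambda=Z/s^2$. Up to a tangent vector, $l=\partial_v+\lambda\partial_r$. The Euler–Lagrange expressions of (5) at $\tilde v'=0$ are

$$
E_v=\frac{\mu rs^3}{W}-(P\tan\chi)',\qquad E_r=\frac{sA}{W}+(s^2\tan\chi)',
$$

and the first variation of area gives $sW\vartheta_l=E_v+\lambda E_r$. Using (6) and its derivative, we obtain three equivalent exact forms:

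$$
s^2W^2\vartheta_l=Z(A+2cp)+\mu rs^4-Wsp'-p\,sZ', \tag{7a}
$$

$$
s^2W^2\vartheta_l=Z(A+2cp)-2rp^2+\mu rs^4-s\Sigma\chi', \tag{7b}
$$

$$
s^2W^3\vartheta_l=-\Sigma\,sp'+cp(p^2-Z^2)+p^2(2rZ+s^2d)+W(ZA+\mu rs^4). \tag{7c}
$$

For a coordinate sphere they reduce to the expansion found in Ref. [5], in our normalization:

$$
W^2\vartheta_l=s^2\Gamma,\qquad \Gamma(\theta,r)=\frac{\Delta A}{s^2(P+\sqrt\Sigma)}+\mu r. \tag{8}
$$

The normal part of $-\partial_r$ has a positive component along the ingoing null normal. On a MOTS, $\vartheta_n<0$ is therefore equivalent to $E_r>0$. Eliminating $\chi'$ with (7b) turns this into

$$
Q:=P(A+2cp)-2rp^2+\mu rs^4>0. \tag{9}
$$

### 2.3 Solutions regular at the pole

Put $y=1-c$ and $p=s^2q$. By (7c), the equation $\vartheta_l=0$ becomes

$$
\frac{dR}{dy}=q,\qquad \frac{d(yq)}{dy}=\frac{R\,\Delta(R)}{2P(R)}+y\,\Phi(y,R,q), \tag{10}
$$

with $\Phi$ analytic near $y=0$. The integrated system is a contraction on a small complex disc. Hence each polar radius $R(0)=\alpha>0$ determines a unique regular solution, analytic in $y$, $\alpha$, $M$ and $\mu$. If this solution reaches the equator with $p(\pi/2)=0$, reflection gives an analytic MOTS.

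We need two ranges of parameters:

- $\mu<0$ and $\alpha>r_+$;
- $\mu>0$ and $r_-<\alpha<r_+$.

In both, $p$ initially has the sign of $-\mu$. Call $\alpha$ *turning* if $p$ has a first zero at some $\theta_1\in(0,\pi/2)$. In that case let $\hat R_\alpha$ be the solution on $[0,\theta_1]$, continued as a constant to the equator and then reflected.

**Turning lemma.** The zero $\theta_1$ is simple, so the turning values form an open set on which $\hat R_\alpha$ is continuous in $\alpha$. The surface $\hat R_\alpha$ is an outer barrier for $\mu>0$ and an inner barrier for $\mu<0$. Values close to $r_+$ are turning, and $\hat R_\alpha\to r_+$ as $\alpha\to r_+$.

*Proof.* At a zero of $p$, Eq. (7c) gives $\Sigma p'=Ws^3\Gamma$. Hence $\mu\Gamma\ge0$ at $\theta_1$. If $\mu\Delta\ge0$ at the radius $R(\theta_1)$, then $\mu\Gamma>0$ at that radius for all $\theta$.

Otherwise the first term of $\Gamma$ has the sign of $-\mu$, and its modulus strictly decreases on $(0,\pi/2)$. For $\Delta<0$ this is immediate. For $r>r_+$, the logarithmic derivative of $A/s^2$ with respect to $s^2$ is $-2rP/A\le-1$. That of $(P+\sqrt\Sigma)^{-1}$ is below $1$, since $s^2\Delta/P^2<0.043$ (Appendix A).

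Thus $\mu\,\partial_\theta\Gamma>0$. If $\Gamma$ vanished at $\theta_1$, we would have $p'=0$ and $\mu p''>0$ there, contradicting $\mu p<0$ just before $\theta_1$. So $\mu\Gamma>0$ on the whole constant part of $\hat R_\alpha$, which proves the first two claims.

For $\alpha=r_+$, Eq. (10) gives $q=\mu r_+y/(2P)+\mathcal O(y^2)$. For nearby $\alpha$ in our ranges, this simple zero moves to a small positive $y$. ∎

## 3. Locating the apparent horizon

For $\mu=0$, the sphere $r_+$ is marginal and all larger spheres are outer barriers, so $r_g=r_+$. For $M=1$ and $\mu>0$, every sphere is an outer barrier, so there is no weakly outer trapped surface. We now treat the remaining cases.

### 3.1 Evaporating black holes

Let $M\ge1$ and $\mu<0$. Put $V=r\chi$ and $h=r^2\Delta/P^2$. By (7b), the horizon equation is

$$
sR'=\sqrt\Sigma\,\sin(V/R),\qquad sV'=F(\theta,R,V)+\mu s^4R^2/\Sigma, \tag{11}
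$$

where $F$ does not depend on $\mu$. Appendix A proves that for $r>r_+$, $0<\theta\le\pi/2$ and $0\le V\le\frac43(1-c)h$,

$$
\partial_rh>0,\quad F\le1.32\,s^2h,\quad \partial_rF>0,\quad \partial_r\frac{r^2}{\Sigma}\le0,\quad \chi^2<0.077,\quad A\ge1.887\,rP. \tag{12}
$$

**The solutions stay spacelike.** Near the pole $V\sim(1-c)h(\alpha)$. While $V\ge0$, the function $h(R)$ increases, and integration of (11) gives $V\le1.32(1-c)h(R)$. So (12) remains valid as long as $p\ge0$. Also $(\ln R)'\le\frac43\tan(\theta/2)$, which gives

$$R\le2^{4/3}\alpha<2.52\,\alpha.$$

Each solution therefore continues until $p$ returns to zero or the equator is reached.

**Monotonicity.** Differentiate (11) with respect to $\alpha$. By (12), the linear system for $(\partial_\alpha R,\partial_\alpha V)$ has positive off-diagonal coefficients. Both components are positive for small $\theta>0$. Hence $\partial_\alpha V>0$ as long as $p\ge0$.

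**Existence.** Call $\alpha$ *rising* if $p>0$ on $(0,\pi/2]$. Call it *closing* if $p>0$ on $(0,\pi/2)$ and $p(\pi/2)=0$. The rising values form an open set. It excludes values near $r_+$, and it contains all large $\alpha$ because $\Gamma>0$ at large $r$.

At a boundary point of this set, $p\ge0$ and $p$ vanishes somewhere in $(0,\pi/2]$. The turning lemma excludes an interior zero, so the point is closing.

By monotonicity, values just above a closing value are rising, and those just below are not. There is consequently exactly one closing value $\alpha_0$. All larger values are rising and all smaller ones are turning. Let $r_g$ be the MOTS defined by $\alpha_0$.

**Uniqueness.** A rising solution, reflected in the equator, has $\vartheta_l=0$ away from a ridge along the equator. A smooth surface cannot touch this ridge from inside. It cannot touch elsewhere either if it is weakly outer trapped, because it would then coincide with a whole hemisphere. Sweeping from $\alpha=\infty$ to $\alpha_0$ shows that $r_g$ encloses every weakly outer trapped surface.

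Conversely, a MOTS in $r\ge r_+$ lies strictly outside the inner barrier $r=r_+$. Sweeping with $\hat R_\alpha$ for $r_+<\alpha<\alpha_0$ places it on or outside $r_g$. It therefore equals $r_g$.

Since $\partial_\alpha p(\pi/2)>0$ at $\alpha_0$, the implicit function theorem and this uniqueness give analytic dependence on $(M,\mu)$.

**Location and ingoing expansion.** Let $r_e=r_g(\pi/2)$. At the equator $p'\le0$, so $\Gamma\le0$. With (12) this gives $\Delta(r_e)\le1.06|\mu|$.

The function $r/P$ decreases for $r\ge1$, so integration of (11) over the hemisphere gives

$$
0\le\tfrac43h(r_e)-\tfrac23|\mu|\,r_e^2/P(r_e)^2 .
$$

Thus $|\mu|\le2\Delta(r_e)$, which completes (3).

At any point of the horizon $r_e\le2.52r$, and $2.52r-1\le0.9P$. Hence $|\mu|\le2(r_e-1)^2\le1.62P^2$. Using $0\le p\le P\chi$ in (9), we find

$$Q\ge(1.887-0.154-1.62)\,rP^2>0.$$

### 3.2 Accreting black holes

Let $M>1$ and $\mu>0$. Write $\varepsilon^2=M^2-1$ and $D=-\Delta=\varepsilon^2-d^2$. For $k=1$ or $k=c$, and $r_-\le r\le r_+$, consider the slope field

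$$
p=-krX,\qquad X(2P+X)+k^2r^2X^2=s^2D,\qquad X\ge0. \tag{13}
$$

Its integral curves have $W=P+X$. Appendix B proves two facts.

**(a)** These curves have $\vartheta_l>0$ for $0<\theta\le\pi/2$ if $k=1$ and $\mu\ge\frac54\varepsilon^2$, or if $k=c$ and $\mu\ge\frac74\varepsilon^2$.

**(b)** If $\mu\le\frac54\varepsilon^2$, then $\vartheta_l<0$ everywhere on the surface

$$
R=M+bc^2,\qquad b=\frac{M\varepsilon^2}{6(M^2+1)}. \tag{14}
$$

Along a regular solution put $f=p+kRX(\theta,R)$. Subtracting the two instances of (7c) gives

$$f'=(sW^3/\Sigma)\,\vartheta_l+\mathcal O(s)f,\qquad f(0)=0,$$

where the first term is evaluated on the slope field. Under the hypotheses of (a), it follows that $p>-krX$ for $\theta>0$, as long as $p\le0$. This inequality implies $W\ge P$. Since $X\le s^2D/(2P)$, it also prevents $R$ from reaching $r_-$.

**The sweeping family.** By (8), the spheres with $r\ge r_+$ or $r\le r_-$ are outer barriers. Let $(\alpha_*,r_+)$ be the largest interval of turning values that ends at $r_+$. Every weakly outer trapped surface lies strictly inside $\hat R_\alpha$ for all $\alpha$ in this interval.

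**The solutions stay spacelike.** On the descending arcs of this family, $W\ge P$ and $r_-<R<r_+$. For $\mu\ge\frac54\varepsilon^2$ this was just shown.

For smaller $\mu$, the arcs enclose the surface (14), so they lie in $r>M$. There the curves $p=-s\sqrt D$ have $Z=0$, and (7a) gives

$$
s^2W^2\vartheta_l=\mu rs^4+P\big(sc\sqrt D-s^2d\big)>0 .
$$

A regular solution starts with $p>-s\sqrt D$. At a first crossing its $p'$ would not exceed that of the comparison curve, and (7c) would force $\vartheta_l>0$. So $p^2<s^2D$, which is $W>P$.

**Two alternatives.** Suppose $\alpha_*=r_-$. Since $\hat R_\alpha\le\alpha$, a weakly outer trapped surface would lie in $r\le r_-$. Sweeping with spheres down to $r=0$ shows that none exists.

Suppose $\alpha_*>r_-$. The uniform bounds let us pass to the limit $\alpha\downarrow\alpha_*$. The limiting solution continues up to a zero of $p$ in $(0,\pi/2]$. The value $\alpha_*$ is not turning, because the turning set is open. So its first zero is $\pi/2$, and it defines a MOTS. This MOTS is the limit of the $\hat R_\alpha$, so it encloses every weakly outer trapped surface.

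Thus a slice with any weakly outer trapped surface has an axisymmetric apparent horizon.

**The critical rate.** By (7a), a horizon for one value of $\mu$ is weakly outer trapped for all smaller values. The rates that admit a horizon therefore form an interval.

This interval is closed at its upper end $\mu_c$. Indeed, all the horizons satisfy $W\ge P$ and $r_-\le R\le r_+$, so a subsequence of their polar radii converges and the limiting solution is a MOTS.

Fact (b) gives $\mu_c>\frac54\varepsilon^2$. For $\mu\ge\frac74\varepsilon^2$, the inequality $p>-crX$ forces $p$ to vanish before the equator. Every $\alpha$ is then turning, and the first alternative holds. This proves (2).

**Ingoing expansion.** Where $r\ge M$, we have $|p|\le\sqrt D<r$ and $A>2rP-r$. Hence $Q>r(2P-1)(P-2)\ge0$.

Points with $r<M$ occur only when $\mu\ge\frac54\varepsilon^2\ge d^2$. There $|p|\le rX$ with $P(2X+X^2)=s^2D$. Since $D=2rd+r^2-1$,

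$$
Q/r\ge2P^2-2s^2D+\mu s^4\ge2P^2-(s^4d^2+6r^2)+\mu s^4>0 .
$$

Parts 1–3 of the theorem are proved.

### 3.3 Near-extremal black holes

Put $\xi=\alpha-M$ and $\eta=M^2-1$, where $\eta$ may have either sign. At $\xi=\eta=\mu=0$ the solution is $R\equiv1$, and nearby $p(\pi/2)$ is analytic in $(\xi,\eta,\mu)$.

Count $\xi$ as order $\delta$, and $\eta$ and $\mu$ as order $\delta^2$. Then $p$ and $R-\alpha$ are of order $\delta^2$, and (7c) gives

$$
2p'=s(\xi^2-\eta+\mu s^2)+\mathcal O(\delta^3),\qquad 2p(\pi/2)=\xi^2-\eta+\tfrac23\mu+\mathcal O(\delta^3).
$$

Each small $\xi$ therefore defines a MOTS $R_\xi=M+\xi+\mathcal O(\xi^2+|\eta|)$ at the analytic rate

$$
m(\xi,\eta)=\tfrac32(\eta-\xi^2)+\mathcal O(|\xi|^3+|\xi\eta|+\eta^2).
$$

This function has a nondegenerate maximum in $\xi$. Its maximum value is analytic in $\eta$ and equals $\frac32\eta+\mathcal O(\eta^2)$.

Now fix a small $\delta$ and take $|\eta|,|\mu|\ll\delta^2$. By (8) and $A\ge rP$, all spheres with $|r-M|\ge\delta$ are outer barriers.

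If $\mu$ exceeds the maximum of $m$, the surfaces $R_\xi$ with $|\xi|\le2\delta$ are also outer barriers. The surface $R_{2\delta}$ encloses the sphere $M+\delta$, and $R_{-2\delta}$ lies inside the sphere $M-\delta$. Sweeping with spheres, then with $R_\xi$, then with spheres again excludes every weakly outer trapped surface.

Otherwise the same sweep stops at the largest root of $m(\xi,\eta)=\mu$, which gives the apparent horizon. This proves part 4.

### 3.4 Quasi-stationary limit

Restore $a$, let $M>|a|$, and put $\kappa=(r_+-M)/(r_+^2+a^2)$. Linearizing (7c) with $R=r_++z(\theta)$ gives

$$
z''+\cot\theta\,z'-\kappa\,(2r_+-\kappa a^2\sin^2\theta)\,z=\frac{a^2M'}{2M}\sin^2\theta. \tag{15}
$$

This is Eq. (25) of Ref. [2]. The coefficient $\kappa(2r_+-\kappa a^2\sin^2\theta)$ is positive, so there is exactly one regular solution. By the maximum principle it has the sign of $-M'$ everywhere, **including the poles**. No regular solution satisfies the condition $z(0)=0$ imposed in Refs. [1, 2].

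The implicit function theorem extends this solution to a MOTS that is analytic in $M'$ near zero. For $M'<0$ it is the horizon, by part 3. For small $M'>0$ the horizon lies between it and $r_+$, so local uniqueness identifies the two.

For slow rotation, solving (15) in Legendre polynomials gives

$$
z=-\frac{a^2M'}{14M}\,(5-\cos^2\theta)\,\big[1+\mathcal O(a^2/M^2)\big]. \tag{16}
$$

For $M=1$, $a=0.1$ and $|M'|=0.01$, the leading term gives $|z(\pi/2)|=3.57\times10^{-5}$, the value reported in Refs. [1, 2]. The polar displacement is four fifths of this.

### 3.5 Kerr–Vaidya metric in retarded coordinates

The map $(u,\phi)=(-v,-\phi)$ takes (1) to the retarded metric and reverses the time orientation. The theorem therefore describes the anti-trapping horizon on $u=\text{constant}$, with $M'$ replaced by $-dM/du$. For $M\ge|a|$ this horizon exists if and only if $dM/du\ge-\mu_c$. It is the sphere $r_+$ only when $dM/du=0$, contrary to the identification made in Refs. [1, 2, 4].

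## 4. Conclusion and discussion

An evaporating Kerr–Vaidya black hole has a smooth marginally trapped tube for every smooth mass function with $M\ge|a|$ and $M'<0$, however fast the evaporation. Its equatorial radius is confined by (3).

Neither $\Delta<0$ nor $M\ge|a|$ is the criterion for trapping on these slices. An accreting black hole has no trapped surface on them while $M^2-a^2\le\frac47a^2M'$, although $\Delta$ is negative between its roots. A slowly evaporating one keeps its horizon until

$$M^2=a^2\big(1-\tfrac23|M'|+\mathcal O(M'^2)\big).$$

These statements concern constant $a$ and the $v=\text{constant}$ foliation. The range $M<|a|$ is covered only near extremality and for small $|M'|$. For fast accretion we have not shown that the horizon varies continuously with $M'$.

## Appendix A. Estimates for the evaporating black hole

Let $r>r_+\ge M\ge1$, and define

$$
u=r-1,\quad x=\frac{s^2\Delta}{P^2},\quad \sigma=\sqrt{1-x},\quad H=s^2h=r^2x,\quad \zeta=\frac1\sigma-\cos\chi,\quad \beta=\frac{s^2r(r-M)}{\sqrt\Sigma}.
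$$

Using $2PZ=s^2\Delta+p^2+Z^2$ and $\zeta=Z/\sqrt\Sigma$ in (7b), we find $F=T_1+T_2+T_3-\beta\zeta$, where

$$
T_1=\frac H{\sigma^2},\qquad T_2=r^2\zeta^2+2cr\zeta\sin\chi,\qquad T_3=P\sigma\chi\sin\chi-r^2\sin^2\chi .
$$

We have $\Delta\le(r-M)u\le u^2$, $P\ge(2+2\sqrt2)u$ and $rP\ge(4+2\sqrt6)u$. These give $x<0.043$, $H<1$ and $A\ge1.887rP$. Moreover,

$$
rA-\Sigma=r^4-1-s^2(Mr-1)\ge0,
$$

which is equivalent to $\partial_r(r^2/\Sigma)\le0$.

**Size of $F$.** The assumed bound on $V$ gives

$$V\le\tfrac43,\qquad 2cV\le\tfrac43H,\qquad \chi^2\le\tfrac{16}9Hx<0.077.$$

Hence $0\le\zeta\le0.52x+\chi^2/2\le1.41x$, and

$$
T_1\le H+1.05Hx,\qquad T_2\le3.87Hx,\qquad T_3\le\chi^2(1+V^2/6)\le2.31Hx .
$$

Therefore $F\le H(1+7.23x)\le1.32H$.

**Derivative of $F$.** Let $\mathcal D=r\partial_r$ at fixed $\theta$ and $V$, so that $\mathcal D\chi=-\chi$. Then

$$
G:=\mathcal DH=\frac{2s^2r^2}{P^3}\big[r(r-M)P-\Delta(r^2-1)\big]\ge\frac{2H(u^2+4u+2)}{uP}>0 .
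$$

In particular $\partial_rh>0$. Since $u^2+4u+2\ge6.8u$ and $P(u^2+4u+2)\ge u^4+6u^3+12u^2\ge12.9u^3$,

$$
H/P\le G/13.6,\qquad Hx\le G/25 .
$$

Next, $\mathcal Dx=G/r^2-2x$ and $\mathcal D\zeta=\mathcal Dx/(2\sigma^3)-\chi\sin\chi$. The inequalities $x\le2(1/\sigma-1)$ and $\chi\sin\chi\le2(1-\cos\chi)$ give

$$
-2.15\,\zeta\le\mathcal D\zeta\le0.54\,G/r^2 .
$$

It follows that

$$
\mathcal DT_1\ge G-2.2Hx,\qquad \mathcal DT_2\ge-2.3\,T_2\ge-9Hx .
$$

For the third term,

$$
\mathcal DT_3=P\chi\sin\chi\,\mathcal D\sigma-\sigma\chi(\sin\chi+\chi\cos\chi)-r^2(\sin\chi-\chi\cos\chi)(2\sin\chi-\sigma\chi).
$$

Using $\mathcal D\sigma\ge-G/(2\sigma r^2)$ and $0\le\sin\chi-\chi\cos\chi\le\chi^3/3$,

$$
\mathcal DT_3\ge-0.08G-\chi^2(2+0.35V^2)\ge-0.08G-4.7Hx .
$$

Finally, $\beta/r^2\le u/(rP\sigma)\le0.115$, and $rA\ge\Sigma$ implies $\mathcal D\beta\le r^2/(P\sigma)$. Thus

$$
\mathcal D(\beta\zeta)\le0.07G+1.45H/P\le0.18G .
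$$

Adding the four estimates gives $\mathcal DF\ge0.74G-15.9Hx\ge0.1G>0$. This proves (12).

## Appendix B. Comparison surfaces for the accreting black hole

### B.1 The slope fields

On the curves (13), $Z=-X$. Put $j=-sk'$ and $N=P+(1+k^2r^2)X$. Differentiating the constraint in (13) along a curve gives

$$
N\,sX'=cX(P+N)-s^2dkrX+kr^2X^2(2+j+k^2X).
$$

Substitution in (7a) yields $s^2W^2\vartheta_l=r(\mu s^4-XE)$, where

$$
E=2P(1-ck)+jW+s^2d\Big(\frac1r+\frac{k^2rP}{N}\Big)+XE_1,
$$

$$
E_1=k^2X-2ck+\frac PN\big[k^2(1+X)+ck-k^2r^2(1+j-ck)\big].
$$

For $k=1$ we have $j=0$ and $N=P(1+X)$, so $E_1\le X+1-c$. For $k=c$ we have $j=s^2$ and $N\ge P$, so $E_1\le2c^2X$.

The constraint gives $X(2P+X)\le s^2D$ and $2X+k^2X^2\le s^2D/P$. Hence

$$X\le\frac{s^2D}{2P},\qquad k^2X^3\le\frac{s^4D^2}{8P^2}.$$

With $d_+=\max(d,0)$ and $1-c\le s^2$, we obtain

$$
\frac{XE}{s^4}\le
\begin{cases}
D+\dfrac{d_+D}{2r}+\dfrac{D^2}{8P^2}, & k=1,\\[2ex]
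\dfrac32D+\dfrac{d_+D}{2r}+\dfrac{D^2}{4P^2}, & k=c.
\end{cases}
$$

Three elementary inequalities finish the estimate.

First, $D/P=2Mr/P-1\le M-1<\varepsilon$.

Second, for $d\ge0$,

$$\frac{dD}{2r}=d^2+\frac{d(r^2-1)}{2r}\le d^2+\frac{\varepsilon^2}8.$$

This is clear for $r\le1$. For $r>1$ put $e=\sqrt{r^2-1}$, and use $de^2/(2r)\le de/2\le(d+e)^2/8\le\varepsilon^2/8$.

Third, for $d\ge0$ we have $D/P\le d+(r^2-1)/P<d+\varepsilon/2$, so that $D^2/P^2<2d^2+\varepsilon^2/2$.

Recall that $D+d^2=\varepsilon^2$. The first two inequalities give $XE<\frac54s^4\varepsilon^2$ for $k=1$. For $k=c$, the first inequality when $d\le0$, and the other two when $d\ge0$, give $XE<\frac74s^4\varepsilon^2$. This proves (a).

### B.2 The trapped surface

On (14), $p=-2bs^2c$ and $d=-bc^2$, with $b\le\varepsilon/6$ and $b\le M/6$. Equation (6) gives $Z=-s^2\ell$, where

$$
(P+W)\ell=\varepsilon^2-b^2(4c^2-3c^4)\in\big[\varepsilon^2(1-c^2/9),\ \varepsilon^2\big].
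$$

Since $P\ge\varepsilon^2+2$, we have $D/P^2\le1/8$. Consequently

$$
P\le W\le\tfrac{17}{16}P,\qquad P\le\frac\Sigma W\le P\Big(1+\frac{s^2}8\Big),\qquad \ell\le\min\Big(\frac{\varepsilon^2}4,\frac P{16}\Big),
$$

$$
2P\ell\ge\varepsilon^2\Big(1-\frac{c^2}9-\frac1{32}\Big),\qquad \frac{\varepsilon^2}3\le\frac{2bP}r\le\frac{\varepsilon^2}3\Big(1+\frac{c^2}6\Big).
$$

Discarding nonpositive terms in (7c) gives

$$
\frac{W^2\vartheta_l}{r}\le\frac{2b\Sigma}{rW}(3c^2-1)+\frac{2bc^2\ell^2}{rW}+\frac{bc^2\ell}{r}-2P\ell+\mu s^2 .
$$

Because $(1+c^2/6)(1+s^2/8)\le7/6$, the first term is at most $\varepsilon^2(c^2-\frac13+\frac19c^2)$. The second is at most $\varepsilon^2c^2/600$, and the third at most $\varepsilon^2c^2/24$. For $\mu\le\frac54\varepsilon^2$ the total is at most

$$
\varepsilon^2\Big(-\frac5{96}+0.016\,c^2\Big)<0 .
$$

This proves (b).
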